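\documentclass[12pt,a4paper,twoside]{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\PSp{\mathrm{PSp}}
\newcommand\aut{\mathrm{Aut}}
\newcommand\ra{\rightarrow}
\newcommand\dd{\partial}
\newcommand\ssm{\smallsetminus}
\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\newcommand\ccM{\overline{\mathcal M}}
\newcommand\cM{{\mathcal M}}
\newcommand\cB{{\mathcal B}}
\newcommand\cT{{\mathscr T}}
\newcommand\GG{\Gamma}
\newcommand\ld{\lambda}
\newcommand\Ld{\Lambda}
\newcommand\sg{\sigma}
\newcommand\gm{\gamma}
\newcommand\gen[1]{\langle #1\rangle}
\def\co{\colon\thinspace}
\renewcommand{\labelenumi}{\roman{enumi}.)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
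\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Smooth Galois coverings\\ of moduli spaces of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ccM_{g,[n]}$ be the moduli stack of complex stable curves of genus $g$ with $n$ unordered marked points.

In \cite{B}, Boggi attached a Galois covering of this stack, the Looijenga level structure $\ccM^{K,(m)}$, to every invariant finite index subgroup $K$ of the surface group and every $m\geq 2$. He proved that it is smooth when $K=[L,L]L^\ell$, with $\ell\geq 2$ and $L$ an invariant subgroup ramified at all punctures.

In \S 2 and \S 3, we determine exactly which Looijenga level structures are smooth (Theorem~\ref{classification}). They are smooth for every proper $K$ if $n=0$, and for every $K$ if $g=0$. For $n\geq 1$, they are smooth unless the loops around the punctures all have the same central image modulo $K$. In that case singular examples exist, and we characterize them.

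From \S 4 on, we consider arbitrary level structures over $\ccM_g$, for $g\geq 3$, whether or not they come from congruence subgroups. We prove that a non-trivial one is smooth, with smooth projective coarse space, as soon as the image of the commutator subgroup of the Torelli group has trivial centralizer in the Galois group (Theorem~\ref{general}). In particular, a level structure with simple Galois group is smooth, unless it is given by the action on homology modulo a prime. It follows that the coarse moduli space $\ol M_g$ is the quotient of a smooth projective variety by a finite simple group.
\end{abstract}

\section{Level structures and their local monodromy}\label{levels}

Our notation follows \cite{B}. For $2g-2+n>0$, let $S$ be an oriented surface of genus $g$ with $n$ punctures and $\ol S$ the closed surface obtained by filling them in. Let $\Pi_{g,n}$ be the fundamental group of $S$, let $u_1,\dots,u_n$ be positively oriented simple loops around the punctures, and let $\GG_{g,[n]}$ be the mapping class group. We omit $n$ when it is zero.

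A {\it level} is a normal subgroup $\GG^\ld$ of finite index in $\GG_{g,[n]}$. It defines an \'etale Galois covering of $\cM_{g,[n]}$. The {\it level structure} $\ccM^\ld$ is the normalization of the stack $\ccM_{g,[n]}$ in this covering. We work over $\C$, and smoothness refers to the stack unless the coarse space is mentioned.

Curves on a surface are simple and closed, and $\tau_\gm$ is the Dehn twist along $\gm$. A set $\sg$ of disjoint curves on $S$ is {\it admissible} if they are essential, non-peripheral and pairwise non-isotopic. Its {\it pieces} are the components of the complement of open collars of its curves. A {\it handle} is a one-holed torus. For a compact surface $F$, we denote by $\wh F$ the closed surface obtained by capping its boundary with discs.

The {\it local monodromy kernel} of $\GG^\ld$ at $\sg$ is the lattice
$$\Ld_\sg:=\Big\{k\in\Z^\sg\;\Big|\;\prod_{\gm\in\sg}\tau_\gm^{k_\gm}\in\GG^\ld\Big\}.$$
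We call it {\it split} if it is the direct sum of its intersections with the coordinate axes. The following criterion is well known (cf. \S 3.1 of \cite{PdJ} and \S 3 of \cite{B}).

\begin{lemma}\label{criterion}
The level structure $\ccM^\ld$ is smooth if and only if $\Ld_\sg$ is split for all $\sg$.
\end{lemma}

\begin{proof}
In the Kuranishi polydisc of a stable curve of type $\sg$, the boundary has equation $\prod_{\gm\in\sg}t_\gm=0$, and the loop around $t_\gm=0$ maps to $\tau_\gm$. Over this polydisc, $\ccM^\ld$ is therefore locally the product of a polydisc with the toric variety defined by the lattice $\Ld_\sg$ and the positive orthant. This variety is smooth if and only if the primitive vectors on the axes form a basis of $\Ld_\sg$.
\end{proof}

Consider finitely many disjoint curves, possibly parallel, on a closed surface $X$. We identify them with the edges of their dual graph $Y$. The separating curves are the {\it bridges} of $Y$. Two other curves are {\it equivalent} if they are equal or form a cut pair. This holds if and only if they lie on the same circuits of $Y$, and if and only if they are homologous up to sign. An equivalence class with $j$ elements cuts $X$ into $j$ cyclically arranged components, each with two boundary curves. The next lemma goes back to Brylinski \cite{Br} (cf. Theorem~3.7 of \cite{B}).

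\begin{lemma}\label{abelian}
The product $\prod_e\tau_e^{a_e}$ acts trivially on $H_1(X,\Z/m)$ if and only if $\sum_{e\in E}a_e\equiv 0 \bmod m$ for every equivalence class $E$.
\end{lemma}

\begin{proof}
The action is trivial if and only if the bilinear form $\sum_e a_e\gen{x,e}\gen{y,e}$ on $H_1(Y,\Z)$ vanishes modulo $m$. Bridges contribute nothing, and equivalent edges contribute proportionally to the same form. Contract the bridges and all edges but one in each class. No two edges disconnect the resulting graph. By Menger's theorem, each of its edges is a loop or the only common edge of two cycles. Evaluating on these cycles gives the claim.
\end{proof}

A finite index normal subgroup $K$ of $\Pi_{g,n}$ is {\it invariant} if it is preserved by $\GG_{g,[n]}$. Put $G:=\Pi_{g,n}/K$ and let $p\co X\ra\ol S$ be the associated $G$-covering of closed surfaces. For $m\geq 2$, the {\it Looijenga level} $\GG^{K,(m)}$ consists of the mapping classes which have a lift acting trivially on $H_1(X,\Z/m)$. For $K=\Pi_{g,n}$, this is the abelian level of order $m$.

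Lemma~\ref{abelian} shows that the abelian level structures over $\ccM_g$ are singular for $g\geq 3$. The first smooth level structures in this range were found by Looijenga \cite{Lo}, who used the subgroup of $\Pi_g$ generated by squares. Further ones were constructed by Pikaart and de Jong \cite{PdJ}, by Boggi and Pikaart \cite{BP}, and by Abramovich, Corti and Vistoli \cite{ACV}. Boggi proved that $\ccM^{K,(m)}$ is smooth if no admissible set has a cut pair in its preimage. He verified this condition for $K=[L,L]L^\ell$, where $\ell\geq 2$ and $L$ is invariant and ramified at all punctures (Theorems~3.9 and 3.11 of \cite{B}).

Each of these works treats particular families of levels. We first settle the question for all Looijenga levels, and then give a criterion which applies to arbitrary levels of $\GG_g$.

\section{Cut pairs in invariant coverings}\label{cutpairs}

For $n\geq 1$, all the $u_i$ have the same order $r$ in $G$, by invariance. We allow $r=1$. For a connected subsurface $R$ of $S$, let $G_R$ be the image of $\pi_1(R)$ in $G$. For a curve $\gm$, we write $\gen\gm$ for the cyclic subgroup it generates in $G$, and $c_\gm$ for the order of this subgroup. When $\gm\subset\dd R$, base points are chosen so that $\gen\gm\leq G_R$. A component of $p^{-1}(R)$ then has $[G_R:\gen\gm]$ boundary curves over $\gm$.

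The first lemma holds for any finite Galois covering. Its proof is a variant of the minimal cut argument for symmetric graphs (cf. \cite{Ma}).

\begin{lemma}\label{graph}
Let $\{\gm,\gm'\}$ or $\{\gm\}$ be an admissible set.
\begin{enumerate}
\item The lifts of $\gm$ are separating if and only if $\gm$ is separating and $G_A=\gen\gm$ for one of its sides $A$.
\item If two distinct lifts of $\gm$ are equivalent, then either $\gm$ is non-separating and $G_{S\ssm\gm}=\gen\gm$, or $\gm$ is separating and $[G_A:\gen\gm]=2$ for one of its sides $A$.
\item If a lift of $\gm$ is equivalent to a lift of $\gm'$, then $\gm\cup\gm'$ is the boundary of a connected subsurface $R$ with $G_R=\gen\gm=\gen{\gm'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the dual graph of $p^{-1}(\gm)$ in the first two cases, and of $p^{-1}(\gm\cup\gm')$ in the third. In the first case $G$ is transitive on edges. So the edges are bridges if and only if $Y$ has a vertex of valence one, which gives i.).

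In the other cases, there is a class $E$ with at least two elements whose $G$-translates contain all edges. Thus $Y$ has no bridges. Neither have the components of $Y\ssm E$, since such a bridge would be a bridge of $Y$ or equivalent to the edges in $E$. Hence every other class lies in a single component of $Y\ssm E$.

We claim that at most one component of $Y\ssm E$ contains an edge. If two do, the same holds for every class. Choose a class $E$ and a component $W$ of $Y\ssm E$ with the least positive number of edges, and let $E'$ be a class contained in $W$. The edges outside $W$ form a connected subgraph, so they lie in one component of $Y\ssm E'$. Another component of $Y\ssm E'$ contains an edge, and all its edges lie in $W\ssm E'$. This contradicts minimality.

So all components of $Y\ssm E$ but at most one are single vertices of valence two. One such vertex gives ii.). In case iii.), the cyclic order on $E$ passes between a lift of $\gm$ and a lift of $\gm'$ at least twice. Hence some vertex of valence two lies on one edge of each kind, and we take for $R$ the piece below it.
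\end{proof}

\begin{definition}
A {\it neck} of $K$ is an annulus $R\subset\ol S$ which is essential in $\ol S$, contains at least one puncture, and is such that each of its two boundary curves generates $G_R$.

We say that $K$ is of {\it cyclic type} if $n\geq1$ and all points of $X$ over the punctures have the same stabilizer in $G$.
\end{definition}

\begin{lemma}\label{invariant}
Let $K$ be a proper invariant subgroup.
\begin{enumerate}
\item For a connected subsurface $R$ of positive genus, $G_R$ is not cyclic. If $A$ is a side of a separating curve $\gm$ and $[G_A:\gen\gm]\leq 2$, then $A$ is a punctured disc.
\item If $\gm$ has separating lifts, then $\gm$ bounds a punctured disc, $K$ is of cyclic type and $\gen\gm$ is the common stabilizer.
\item If two distinct curves of an admissible set have equivalent lifts, they bound a neck.
\item If $\gm$ is a boundary curve of a neck, then $u_1,\dots,u_n$ have the same image in $G$. This image is central and lies in $\gen\gm$.
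\end{enumerate}
\end{lemma}

\begin{proof}
i.) A homomorphism from $\Z^2$ to a cyclic group kills a primitive vector. So, if $G_R$ is cyclic, $K$ contains a non-separating simple loop. By invariance it contains all of them. As they generate $\Pi_{g,n}$, this is a contradiction. Suppose now that $[G_A:\gen\gm]=2$. The kernel of $\pi_1(A)\ra G_A/\gen\gm$ is preserved by the homeomorphisms supported in $A$, so the same argument shows that $A$ has genus zero.

ii.) By i.) and Lemma~\ref{graph}, $\gm$ bounds a disc $D$ with at least two punctures and $G_D=\gen\gm$. A cyclic group has at most one subgroup of order $r$. So the two ends of any lift of an arc in $D$ joining two punctures have the same stabilizer. By invariance, this holds for every embedded arc in $\ol S$ joining two distinct punctures. Such arcs form a graph whose complement is a union of unpunctured discs, and the preimage of this graph is connected. So all the stabilizers coincide, and they generate $G_D$.

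For the last two items, let $R$ be any annulus containing a puncture, with a boundary curve $\gm$ such that $G_R=\gen\gm$. Let $B$ be the piece of $\{\gm\}$ containing $R$, with base point on the side of $\gm$ facing $R$. The homeomorphisms supported in $B$ fix $\gm$ and permute transitively the positively oriented simple loops in $B$ around a puncture. One of these loops maps to a power $u$ of $\gm$. Therefore:

\smallskip
$(*)$ {\it all positively oriented simple loops in $B$ around a puncture have image $u\in\gen\gm$.}
\smallskip

\noindent Fix such a loop $u_1$ and complete it to a standard system of simple generators of $\pi_1(B)$. For each of the other generators $w$, one of $w^{\pm1}u_1w^{\mp1}$ is again such a loop. Hence $u$ is central in $G_B$.

iii.) The subsurface $R$ given by Lemma~\ref{graph} is an annulus, by i.). It contains a puncture, since its boundary curves are not isotopic. If it were inessential in $\ol S$, one of its boundary curves $\gm$ would bound a disc $B\supset R$. Then $G_B=\gen\gm$ by $(*)$, and the lifts of $\gm$ would be separating.

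iv.) The stabilizer of a point over a puncture has a distinguished generator, its local monodromy. We have just seen that this is constant on each component of $p^{-1}(B)$, and we must show that it is constant on $X$.

If $\gm$ separates, let $B'\supset R$ be the analogous side of the other boundary curve of $R$. The components of $p^{-1}(B)$ and $p^{-1}(B')$ cover $X$. They overlap in components of $p^{-1}(R)$, which contain points over punctures. The claim follows.

If $\gm$ does not separate, the same constancy holds for all non-separating curves, by invariance. Any two points over punctures are joined by a chain of lifts of embedded arcs and of non-separating simple loops based at punctures. Each of these arcs and loops misses some non-separating curve, and the claim follows again.
\end{proof}

\section{The singular Looijenga level structures}\label{singular}

A normal stack of dimension at most one is smooth, so in this section we assume $3g-3+n\geq 2$. Until the end of Proposition~\ref{ghost}, we also assume that $G\neq\{1\}$ and that $n=0$ or $r\geq 2$.

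Fix a non-empty admissible set $\sg$ and let $Y$ be the dual graph of $p^{-1}(\sg)$. Its vertices $v$ correspond to the components $X_v$ of the preimages of the pieces, which we also call pieces. By the Hurwitz formula, $\chi(X_v)<0$, with one exception: for $r=2$, the pieces over a twice-punctured disc are annuli. Hence $\chi(X)<0$ and both sides of a bridge have positive genus.

Let $f$ be a lift to $X$ of a multitwist supported in the collars of $\sg$. On each piece $X_v$, it agrees with a deck transformation $z_v\in G$. It acts on $Y$ without inverting edges. To apply Lemma~\ref{abelian}, we have to control the elements $z_v$.

We use the following classical facts (cf. \S V.3 of \cite{FK}). Let $z\neq 1$ be a periodic orientation preserving homeomorphism of a closed surface of positive genus, acting trivially on homology modulo $m$. Then either $z$ is a translation of a torus, or $m=2$ and $z$ is an involution with quotient a sphere.

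\begin{proposition}\label{ghost}
Suppose that $f$ acts trivially on $H_1(X,\Z/m)$, and that $z_v\neq 1$ for some piece $X_v$ which is not an annulus. Then $m=r=2$, $K$ is of cyclic type, and some curve of $\sg$ bounds a disc in $\ol S$.
\end{proposition}

\begin{proof}
{\it Step 1: the action on $Y$.} The map $f$ cannot move a subsurface of positive genus off itself. Suppose that it moves a bridge $\delta$, and let $W$ be the side of $\delta$ not containing $f(\delta)$. Then $f(W)$ is disjoint from $W$ or strictly contains it. The second case is impossible too, as $f$ has finite order on $Y$. So all bridges are fixed.

Since $f$ acts trivially on $H_1(Y,\Z/m)$, it preserves each circuit. It acts on it by a rotation or, only if $m=2$, by a reflection. Let $E$ be the class of an edge of the circuit. A non-trivial rotation would move every component of $X\ssm E$, and one of these has positive genus. So either all edges of the circuit are fixed, or the circuit is reflected and none is. In the latter case we call its edges {\it reversed}. A reversed edge $\delta$ forms a cut pair with $f(\delta)$, and $f_*[\delta]=-[\delta]$ in $H_1(X,\Z)$.

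If $f(X_v)=X_v$, then $z_v$ acts trivially on $H_1(\wh X_v,\Z/m)$, which is a subquotient of $H_1(X,\Z/m)$. For $m\geq 3$, all edges are fixed, so $z_v$ fixes every cap of $\wh X_v$. If $z_v\neq 1$, then $\wh X_v$ is a sphere with at most two caps, that is, $X_v$ is an annulus. This settles the case $m\geq 3$. From now on $m=2$. Then $f^2$ acts trivially modulo $4$, so it is the identity on all non-annular pieces.

\smallskip
{\it Step 2.} Let $X_v$ be a non-annular piece with $f(X_v)=X_v$ and $z:=z_v\neq 1$. We claim that $\wh X_v/z$ is a sphere and that all non-bridge edges at $v$ are reversed. In this step, intersection numbers are taken modulo $2$.

If $\wh X_v/z$ is not a sphere, $z$ is a translation of order two of a torus. The boundary of $X_v$ then consists of cut pairs $\{\delta,z\delta\}$. There is a curve $c\subset X_v$ such that $c+zc$ is homologous to a sum of boundary curves, one from each pair. A circuit through $\delta$ leaves $X_v$ through $z\delta$. So a closed curve following it meets $c+fc$ an odd number of times, which is impossible.

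Suppose now that a fixed circuit enters and leaves $X_v$ through the boundary curves $e$ and $e'$, and let $b$ be a closed curve following it. We find a cycle $c$ with $(c+fc)\cdot b=1$, which is again impossible.

If $z$ has a fixed point $P$ on $\wh X_v$ outside the caps of $e$ and $e'$, take an arc in $\wh X_v/z$ joining the images of $e$ and $P$. A small curve around it lifts to $c\cup zc$. This is homologous to $e$, plus the boundary curve at $P$ if there is one. So $c$ is as required.

Otherwise $\wh X_v$ is a sphere and $X_v$ has a boundary curve $\delta\neq z\delta$. The cut pair $\{\delta,z\delta\}$ cuts off an $f$-invariant subsurface $W$ disjoint from $b$. Take $c=\alpha+\beta$, where $\alpha\subset X_v$ and $\beta\subset W$ are arcs joining a point $x\in\delta$ to $zx$. The cycle $\beta+f\beta$ lies in $W$. The cycle $\alpha+z\alpha$ winds an odd number of times around the axis of $z$, so it meets $b$ an odd number of times. This proves the claim.

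\smallskip
{\it Step 3: a count of fixed points.} Cut $X$ along all bridges, and let $Z$ be the component containing the piece in the statement. Suppose that an edge inside $Z$ is fixed. By Step 2, each adjacent piece is an annulus or has $z_v=1$, so all edges at that piece are fixed. By connectedness this holds for all pieces of $Z$, against the hypothesis. So all edges inside $Z$ are reversed.

Consequently, each piece of $Z$ is either moved, and then has genus zero, or is acted on by an involution with quotient of genus zero. Thus $f$ acts as $-1$ on the span of the edges in $H_1(\wh Z,\Q)$, on each $H_1(\wh X_v,\Q)$, and on the homology of the dual graph of $Z$. Its Lefschetz number on $\wh Z$ is therefore $2+2g(Z)$.

Call {\it special} the points of $Z$ over the punctures and the centres of the caps of $\wh Z$. Extend $f$ over the caps by rotations. All its fixed points are then special and have index one, so exactly $2+2g(Z)$ special points are fixed.

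Let $G_Z$ be the stabilizer of $Z$ and $h$ the genus of $p(Z)$. If $n=0$, there are no special points by Lemma~\ref{invariant}, a contradiction. So $n\geq 1$. By the same lemma, all special points have ramification index $r$ in $\wh Z\ra\wh Z/G_Z$. Let $N$ be the number of their images. By the Hurwitz formula, the number of special points not fixed by $f$ is
$$\Delta=|G_Z|\,(2-2h-N+2N/r)-4\;\geq 0.$$
As $r\geq 2$, we get $h=0$ and so $N\geq 3$.

If $Y$ has a bridge, its image in $\ol S$ bounds a disc and $K$ is of cyclic type. Then $|G_Z|=r$ and $\Delta=(2-r)(N-2)$, so $r=2$, as required.

\smallskip
{\it Step 4.} It remains to treat the case $Z=X$, where $g=0$ and $N=n\geq 5$. The inequality gives $r\leq 3$. Since an involution $z_v$ fixes a special point, $r=2$ and $\Delta=2|G|-4$. It is enough to show that $|G|=2$.

If $G$ does not act faithfully on $H_1(X,\Z/2)$, the kernel is generated by a hyperelliptic involution $\iota$ and is normalized by all lifts of mapping classes. The sphere $X/\iota$ is then a Galois covering of $\ol S$ with the same ramification index over all $n\geq 5$ punctures. This covering is trivial, so $|G|=2$.

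Otherwise $f$ commutes with $G$, because its commutators with $G$ lie in $G$ and act trivially modulo $2$. The special points not fixed by $f$ then form whole fibres of $p$. So $|G|/2$ divides $2|G|-4$, and $|G|$ divides $8$. The abelianization of $G$ is an $\F_2$-vector space of dimension at most three, on which the symmetric group acts by permuting the generators $u_i$. A $5$-cycle acts trivially, since $|\mathrm{GL}_3(\F_2)|=168$. So the $u_i$ agree in the abelianization. The $2$-group $G$ is therefore cyclic, of order two.
\end{proof}

We can now give the classification, for all invariant subgroups.

\begin{theorem}\label{classification}
Let $3g-3+n\geq 2$, let $K$ be a finite index invariant subgroup of $\Pi_{g,n}$ and let $m\geq 2$. Then $\ccM^{K,(m)}$ is singular if and only if one of the following holds:
\begin{enumerate}
\item $n=0$, $g\geq 3$ and $K=\Pi_g$;
\item $n\geq 1$, $g\geq 2$ and $K$ has a neck;
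\item $g=1$, $K$ has a neck, and either $r=1$ or $m$ does not divide the number $q$ of lifts of a non-separating curve.
\end{enumerate}
Moreover, $\ccM^{K,(m)}$ is a projective variety if $m\geq 3$ and either $n=0$ or $r\geq 3$.
\end{theorem}

\begin{proof}
For $n=0$ and $K=\Pi_g$, apply Lemma~\ref{abelian}: an admissible set can contain a cut pair exactly when $g\geq 3$. Postponing the case $r=1$, we now make the assumptions of Proposition~\ref{ghost}.

Suppose first that $m=r=2$, that $K$ is of cyclic type, and that $\gm$ bounds a disc $D$. Each component of $p^{-1}(D)$ is a double covering branched at all punctures of $D$. The twist $\tau_\gm$ is a pure braid in $D$, hence a product of even powers of half twists. It lifts to a product of even powers of Dehn twists, so $\tau_\gm\in\GG^{K,(2)}$. In this situation we may delete all such curves from $\sg$ without affecting whether $\Ld_\sg$ is split.

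After this reduction, let $k\in\Ld_\sg$ and let $f$ be a lift of $\prod\tau_\gm^{k_\gm}$ acting trivially modulo $m$. By Proposition~\ref{ghost}, $f$ is the identity on all non-annular pieces. Let $N_\gm$ be the collar of $\gm$, together with the disc bounded by $\gm$ if this is covered by annuli. The sets $p^{-1}(N_\gm)$ are disjoint unions of annuli and contain the support of $f$. Thus $f=\prod f_\gm$, where $f_\gm$ is a lift of $\tau_\gm^{k_\gm}$ isotopic in $X$ to a multitwist along the lifts of $\gm$. If $N_\gm$ is just the collar, then $c_\gm$ divides $k_\gm$ and
$$f_\gm=\prod_{e\subset p^{-1}(\gm)}\tau_e^{k_\gm/c_\gm}.\hspace{1cm}(1)$$

If $K$ has no neck, no equivalence class contains lifts of two distinct curves, by Lemma~\ref{invariant}. By Lemma~\ref{abelian}, each $f_\gm$ then acts trivially modulo $m$. So $\Ld_\sg$ is split.

Let $g\geq 2$ and let $\gm$ be essential in $\ol S$. By Lemmas~\ref{graph} and \ref{invariant}, the lifts of $\gm$ are non-separating and pairwise inequivalent. So $(1)$ shows that $\tau_\gm$ has order $mc_\gm$ modulo $\GG^{K,(m)}$. Suppose that $\gm$ and $\gm'$ bound a neck $R$, and put $c:=|G_R|$. Each component of $p^{-1}(R)$ is bounded by one lift of $\gm$ and one of $\gm'$. Hence $(c,-c)$ lies in $\Ld_{\{\gm,\gm'\}}$, whereas $(c,0)$ does not. The level structure is singular.

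Let $g=1$ and suppose that $K$ has a neck. By Lemma~\ref{invariant} and invariance, $G_{S\ssm\gm}=\gen\gm$ for every non-separating $\gm$, and these groups have the same order $c$. So the lifts of the non-separating curves $\gm_1,\dots,\gm_j$ of $\sg$ form a single class. The other curves of $\sg$ bound discs and split off as before. What remains of $\Ld_\sg$ is
$$\{(ca_1,\dots,ca_j)\mid q(a_1+\dots+a_j)\equiv 0 \bmod m\}.$$
For $j\geq 2$, a case which occurs because $n\geq 2$, this is split if and only if $m$ divides $q$.

Now let $n\geq 1$ and $r=1$. If $g=0$, the level is the whole group. If $g\geq 1$, a once-punctured annulus with non-separating boundary curves $\gm,\gm'$ is a neck. As $p$ is unramified, the level is the preimage of the corresponding level of $\GG_g$. So it contains $\tau_\gm\tau_{\gm'}^{-1}$. It does not contain $\tau_\gm$. For $g\geq 2$ this follows from the case $n=0$. For $g=1$, we have $H_1(X,\Z)=qH_1(\ol S,\Z)$, on which the lifts of $\tau_\gm$ act by a primitive transvection. So the level structure is singular.

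For the last assertion, consider an element of the level inducing an automorphism of a stable pointed curve $C$. As $n=0$ or $r\geq 3$, the nodal $G$-covering of $C$ is stable without its marked points. A lift of our element induces an automorphism of this covering which is trivial on homology modulo $m$. For $m\geq 3$, such an automorphism is the identity (Lemma~4 of \cite{Br}; cf. the proof of Proposition~3.2 of \cite{B}). So the stack has trivial stabilizers. It is finite over the projective coarse moduli space, hence is a projective variety.
\end{proof}

By item iv.) of Lemma~\ref{invariant}, necks occur only for very special subgroups. We obtain:

\begin{corollary}\label{mild}
The level structure $\ccM^{K,(m)}$ is smooth, for all $m\geq 2$, in each of the following cases:
\begin{enumerate}
\item $n=0$ and $K\neq\Pi_g$, in which case $\Ld_\sg=\bigoplus_{\gm\in\sg}mc_\gm\Z$;
\item $g=0$;
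\item $n\geq 1$ and the images of $u_1,\dots,u_n$ in $G$ are not all equal to one central element.
\end{enumerate}
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item The corollary contains the smoothness assertion of Theorem~3.11 of \cite{B}. Let $K=[L,L]L^\ell$, with $L$ ramified at the punctures and $g,n\geq 1$. The covering defined by $L$ has at least three punctures. Otherwise $\Pi_{g,n}$ would have a non-trivial invariant cyclic quotient, which Lemma~\ref{invariant} excludes. The classes of these punctures in $L/K$ are distinct, and they are powers, with a common exponent, of local monodromies of $p$. So case iii.) applies.

\item Ramification at the punctures does not by itself ensure smoothness. Let $g\geq 2$, $n=1$, and let $\ell$ be a prime not dividing $2g(g-1)$. Map the standard generators $\alpha_i,\beta_i$ of $\Pi_{g,1}$ to a lift of a symplectic basis in the extraspecial group of order $\ell^{2g+1}$ and exponent $\ell$. The kernel is invariant, since the automorphisms of this group permute such lifts transitively. All $[\alpha_i,\beta_i]$ map to the same central generator $z$, and $u_1$ maps to $z^{-g}\neq 1$. A once-punctured annulus bounded on one side by $[\alpha_1,\beta_1]$ has boundary monodromies $z$ and $z^{1-g}$, so it is a neck. Hence $\ccM^{K,(m)}$ is singular for all $m$.

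\item In genus one the answer does depend on $m$. For odd $n\geq 3$, map $\Pi_{1,n}$ onto the quaternion group by sending $\alpha_1,\beta_1$ to $\mathbf i,\mathbf j$ and each $u_i$ to $-1$. The kernel is invariant and has a neck, and $q=2$. So $\ccM^{K,(m)}$ is smooth only for $m=2$.
\end{enumerate}
\end{remarks}

\section{Stabilizers of curves and the Torelli group}\label{generation}

In the rest of the paper $n=0$ and $g\geq 3$. Let $\cT$ be the Torelli subgroup of $\GG_g$ and $\cT':=[\cT,\cT]$. For a compact connected surface $F$, let $\GG(F)$ be its mapping class group relative to the boundary. If $F\subset S$, we use the same symbol for its image in $\GG_g$. For a non-separating curve $e$, the group $\GG_e:=\GG(S\ssm e)$ is the stabilizer of $e$ with an orientation.

We use freely the change of coordinates principle, the generators of Lickorish and Humphries, the lantern relation and the Birman exact sequence, for which we refer to \cite{FM}. The last of these is used in the following form. Let $F_\delta$ be obtained by capping a boundary curve $\delta$ of $F$, and assume $\chi(F_\delta)<0$. Then the kernel of $\GG(F)\ra\GG(F_\delta)$ is a central extension of $\pi_1(F_\delta)$ by $\gen{\tau_\delta}$. Its elements are the {\it pushes} of $\delta$. Up to a power of $\tau_\delta$, the push along a simple loop is $\tau_{e}\tau_{e'}^{-1}$, where $e$, $e'$ and $\delta$ bound a pair of pants along the loop.

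Let a curve $s$ separate a surface into $A$ and $B$, and fix a point $*\in s$. A {\it tether} of a curve in $A$ or $B$ is an embedded arc on the same side joining it to $*$. A subsurface $W$ with one boundary curve is tethered by a tether of $\dd W$ outside $W$. For tethered curves $a$ and $b$, we write $a+b$ for the band sum along the tethers, and $a+W$ for $a+\dd W$. The group $\GG(B)$ acts transitively on the tethered non-separating curves of $B$ and, when $B$ has one boundary curve, on its tethered subsurfaces of given genus.

\begin{lemma}\label{gluing}
Let $s$ separate a compact connected surface $F$ into $A$ and $B$. Let $a\subset A$ and $b\subset B$ be tethered non-separating curves. Then $\GG(A)$, $\GG(B)$ and $\tau_{a+b}$ generate $\GG(F)$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup they generate. If $F$ is closed, $H$ contains the Lickorish generators. Otherwise, let $\delta$ be a boundary curve of $F$, say in $A$. By induction on the number of boundary curves, $H$ maps onto $\GG(F_\delta)$. It also contains $\tau_\delta$.

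The loops along which the push of $\delta$ lies in $H$ form an $H$-invariant subgroup $J$ of $\pi_1(F_\delta)$, containing $\pi_1(A_\delta)$. Take a loop $w$ in $A_\delta$ which crosses $a$ once and misses its tether. Then $\tau_{a+b}(w)=w_1b^{\pm1}w_2$ with $w_1,w_2\in\pi_1(A_\delta)$, so $b\in J$. The $\GG(B)$-orbit of $b$ generates $\pi_1(B)$. Hence $J=\pi_1(F_\delta)$.
\end{proof}

Let $e$ be a non-separating curve on $S$. A curve is {\it dual} to $e$ if it meets it once transversally. A {\it link} across $e$ is a band sum of two curves $b$ and $b'$ along an arc which crosses $e$ once, where $e,b,b'$ are disjoint and homologically independent. The complement of $e\cup b\cup b'$ and the arc is connected, so $\GG_e$ permutes the links across $e$ transitively.

\begin{lemma}\label{link}
If $d$ is dual to $e$ or is a link across $e$, then $\GG_e$ and $\tau_d$ generate a group containing $\cT'$.
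\end{lemma}

\begin{proof}
If $d$ is dual to $e$, this group contains the Lickorish generators. So let $d$ be a link.

Present $S$ as a cyclic chain of $g-1$ two-holed tori, separated by curves $e_i=t^i(e)$, where $t$ is a rotation of order $g-1$. Consider the graph whose vertices are the curves homologous to $e$, with edges given by disjointness. By a theorem of Putman \cite{Pu}, it is connected for $g\geq 3$. The stabilizer $\GG_{[e]}$ of the homology class of $e$ is transitive on its vertices, and every neighbour of $e$ is $\GG_e$-equivalent to some $e_i$. So $\GG_{[e]}$ is generated by $\GG_e$ and $t$.

It follows that the groups $\GG_{e_i}$ generate a normal subgroup of $\GG_{[e]}$ with cyclic quotient. As $\cT\leq\GG_{[e]}$, this subgroup contains $\cT'$. Finally, for $e_i\neq e$, apply Lemma~\ref{gluing} to $S\ssm e_i$, separated by $e$. It shows that $\GG_{e_i}$ is generated by elements of $\GG_e$ and the twist along a link across $e$.
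\end{proof}

\begin{lemma}\label{slides}
Let $s$ separate $S$ into $A$ and $B$ of positive genus. Let $a\subset A$ and $b\subset B$ be tethered non-separating curves, and let $V\subset A$ and $U\subset B$ be tethered handles. Then $\GG(A)$, $\GG(B)$, $\tau_{a+U}$ and $\tau_{b+V}$ generate a group $H$ containing $\cT$.
\end{lemma}

\begin{proof}
By transitivity, $H$ contains all twists of the two given kinds. So it contains the pushes of $\dd U$ along the non-separating simple loops of $A$, and hence along all loops of $A$. It also contains the pushes of $\dd U$ inside $B$. Therefore $H$ contains all pushes in $S$ of any handle disjoint from $s$.

Suppose that two curves $e$ and $e'$ bound a subsurface $F$ containing $g(F)$ disjoint handles, all disjoint from $s$. Then $\tau_e\tau_{e'}^{-1}$ is a product of pushes of these handles, so it lies in $H$.

We now recall the Main Theorem of Johnson \cite{J}. Present $S$ as a double covering of the sphere, branched at points $P_1,\dots,P_{2g+2}$ placed in this order on a circle. For a subset of even cardinality, the boundary $\kappa$ of a small neighbourhood of its convex hull lifts to two curves $e$ and $e'$. The maps $\tau_e\tau_{e'}^{-1}$ are the odd subchain maps of Johnson's straight chain. Let $c_0$ be one of the two curves obtained from $\{P_1,\dots,P_4\}$. The theorem implies that, for $g\geq 3$, these maps and their conjugates by $\tau_{c_0}^{\pm1}$ generate $\cT$.

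We may take $s$ to be the preimage of a curve $\bar s$ which separates $P_1,\dots,P_{2g(A)+1}$ from the other branch points and meets the disc in a chord. Up to isotopy $c_0$ is disjoint from $s$, so $\tau_{c_0}\in H$. If $\kappa$ misses $\bar s$, then $\tau_e\tau_{e'}^{-1}\in H$. Otherwise $\kappa$ meets $\bar s$ twice. Each side of $\bar s$ has an odd number of branch points. So one of the two discs bounded by $\kappa$ is cut by $\bar s$ into two discs with odd numbers $2i+1$ and $2j+1$ of branch points. Its preimage $F$ has genus $i+j$, and the preimages of the two parts have genus $i$ and $j$. So $\tau_e\tau_{e'}^{-1}\in H$ by the previous paragraph.
\end{proof}

\section{The local monodromy of arbitrary levels}\label{arbitrary}

Let $\rho\co\GG_g\ra Q$ be an epimorphism. In this section we assume:
\begin{center}
(H)\quad {\it the centralizer of $\rho(\cT')$ in $Q$ is trivial.}
\end{center}
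We say that $x\in Q$ commutes with a mapping class $\phi$ if it commutes with $\rho(\phi)$, and we put ${}^\phi x:=\rho(\phi)x\rho(\phi)^{-1}$. Under (H), an element of $Q$ is trivial if it commutes with the generators listed in Lemma~\ref{link} or in Lemma~\ref{slides}, or with those in Lemma~\ref{gluing} for $F=S$.

The main difficulty comes from relations among twists along separating curves. It is handled by the following lemma.

\begin{lemma}\label{pants}
Let $P\subset S$ be a pair of pants whose complement has three components $A_1,A_2,A_3$, of positive genus. For $i=1,2$, let $x_i\in\rho(\GG(A_i))$ commute with $\GG(A_i\cup P)$. If $x_1x_2$ commutes with $\GG(A_1\cup P\cup A_2)$, then $x_1=1$.
\end{lemma}

\begin{proof}
Put $B:=A_2\cup P\cup A_3$ and $h:=g(A_2)$. Tethers end at a point $*\in\dd A_1$. Tether $A_2$ by an arc in $P$, and let $U\subset A_2$ be a handle whose tether extends this arc. Let $a\subset A_1$ be a tethered non-separating curve.

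We shall prove that $x_1$ commutes with $\tau_{a+U}$. This suffices. Indeed, by symmetry, $x_2$ then commutes with a twist $\tau_{b+V}$, where $b\subset A_2$ is non-separating and $V\subset A_1$ is a handle. This twist lies in $\GG(A_1\cup P\cup A_2)$, so $x_1$ commutes with it too. As $x_1$ commutes with $\GG(A_1)$ and $\GG(B)$, Lemma~\ref{slides} gives $x_1=1$.

The curve $a+A_2$ lies in $A_1\cup P$. Conjugating by $\GG(B)$, we see that $x_1$ commutes with $\tau_{a+W}$ for every tethered subsurface $W\subset B$ of genus $h$. If $h=1$ we are done, so assume $h\geq 2$. Let $\tau$ be either of $\tau_{a+U}^{\pm1}$ and put $y:=x_1^{-1}\cdot{}^\tau x_1$.

\smallskip
{\it Step 1: ${}^\tau x_1$ commutes with $\GG(B)$.} The Humphries generators of $\GG(B)$ can be chosen so that all their curves but one miss $\dd U$ and its tether. These twists commute with $\tau$ and with $x_1$. The remaining curve $d$ misses the tether and is a band sum of a curve in $U$ and a curve in a second handle.

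As $h-1\leq g(B)-2$, there is a subsurface $W\subset B$ of genus $h-1$ which, together with its tether, misses $d$, $U$ and the tether of $U$ except at $*$. Its tether can leave $*$ on either side of the tether of $U$. Let $W'$ be the tethered subsurface of genus $h$ obtained by joining $U$ and $W$.

Consider the lantern with boundary curves $a$, $\dd U$, $\dd W$, $a+W'$ and interior curves $a+U$, $a+W$, $\dd W'$. The element $x_1$ commutes with the four boundary twists and with $\tau_{\dd W'}$. So it commutes with $\tau_{a+W}\tau_{a+U}$ or with $\tau_{a+U}\tau_{a+W}$, according to the side chosen for the tether. With the appropriate choice, ${}^\tau x_1$ is the conjugate of $x_1$ by one of $\tau_{a+W}^{\pm1}$. Therefore it commutes with $\tau_d$.

\smallskip
{\it Step 2: $y$ commutes with $\GG_a$.} The curves $a$ and $a':=a+A_2$ cut $S$ into $R\supset A_2$ and $R'\supset A_3$. Since $\tau$ commutes with $x_1x_2$, we have $y=x_2\cdot{}^\tau x_2^{-1}\in\rho(\GG(R))$. So $y$ commutes with $\GG(R')$. By Step 1, it also commutes with $\GG(B)$.

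Let $b\subset A_3$ be a non-separating curve, tethered away from $A_2$ and its tether. Consider the lantern with boundary curves $a$, $\dd A_2$, $b$, $a+\dd A_2+b$ and interior curves $a'$, $\dd A_2+b$, $a+b$. Up to isotopy, all of these except the last lie in $R'$ or in $B$. So $y$ commutes with $\tau_{a+b}$. Conjugating by $\GG(B)$, the same holds for every tethered non-separating $b\subset B$.

The twists $\tau_{a+b}$ with $b\subset A_2$, together with $\tau_a$ and $\GG(A_2)$, generate $\GG(R)$, by the Birman exact sequence. Moreover, $B$ contains a band sum of non-separating curves of $A_2$ and $A_3$ along an arc crossing $a'$ once. The claim follows from Lemma~\ref{gluing}, applied to $S\ssm a$ separated by $a'$.

\smallskip
{\it Step 3: $y=1$.} Steps 1 and 2 hold for all choices of $a$ and of the sign. Choose three simple loops $w_1,w_2,w_3$ in a handle of $A_1$, based at $*$ and pairwise dual, such that the pushes $\phi_i$ of $\dd U$ along them satisfy $\phi_3=\phi_1\phi_2$. Here $U$ travels to and from $*$ along its tether. Up to a power of $\tau_{\dd U}$, we have $\phi_i=(\tau_{a_i+U}\tau_{a_i}^{-1})^{\pm1}$, where $a_i\subset A_1$ is a tethered curve parallel to $w_i$.

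Thus each ${}^{\phi_i}x_1$ commutes with $\GG(B)$, and $y_2:=x_1^{-1}\cdot{}^{\phi_2}x_1$ commutes with $\GG_{a_2}$. Therefore
$${}^{\phi_1}y_2=({}^{\phi_1}x_1)^{-1}\cdot{}^{\phi_3}x_1$$
commutes with both $\GG(B)$ and $\GG_e$, where $e:=\phi_1(a_2)$.

Since $w_1$ crosses $a_2$ once, $e$ is a band sum of $a_2$ and $\dd U$ along an arc which meets $B$ in the tether of $U$. So $B$ contains a link across $e$, joining a curve in $U$ to a curve in another handle of $B$. By Lemma~\ref{link}, $y_2=1$. Hence $x_1$ commutes with $\tau_{a_2+U}$ and, conjugating by $\GG(A_1)$, with $\tau_{a+U}$.
\end{proof}

To treat coarse spaces later, we allow half twists as well. If $\gm$ bounds a handle containing dual curves $a$ and $b$, put $\theta_\gm:=(\tau_a\tau_b)^3$. This element is central in the mapping class group of the handle, and $\theta_\gm^2=\tau_\gm$. For all other curves, put $\theta_\gm:=\tau_\gm$. In both cases $\theta_\gm$ commutes with the twists along all curves disjoint from $\gm$. For an admissible set $\sg$, the $\theta_\gm$ with $\gm\in\sg$ form a basis of a free abelian group $\Theta_\sg$.

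\begin{theorem}\label{splitting}
Assume {\rm (H)}, and let $\sg$ be an admissible set. If $\prod_{\gm\in\sg}\theta_\gm^{k_\gm}$ lies in $\ker\rho$, then so does each factor $\theta_\gm^{k_\gm}$.
\end{theorem}

\begin{proof}
Put $x_\gm:=\rho(\theta_\gm^{k_\gm})$ and, for $\nu\subset\sg$, put $x_\nu:=\prod_{\gm\in\nu}x_\gm$. Take a counterexample with $|\sg|$ minimal. Then $x_\nu\neq 1$ for every non-empty proper subset $\nu$, and $|\sg|\geq 2$. Since $x_\nu=x_{\sg\ssm\nu}^{-1}$, the element $x_\nu$ commutes with $\tau_d$ whenever $d$ is disjoint from $\nu$ or from $\sg\ssm\nu$.

\smallskip
{\it Case 1: no curve of $\sg$ separates.} Let $e\in\sg$. By Lemma~\ref{link}, no curve dual to $e$ and no link across $e$ is disjoint from $\sg\ssm\{e\}$. In particular, $e$ is adjacent to two distinct pieces $F$ and $F'$.

Let $V_F$ be the image of $H_1(F,\Q)$ in $H_1(S,\Q)$. The piece $F$ has positive genus or at least three boundary curves, and at most two of these are equivalent to $e$. So $V_F/\gen e\neq 0$, and likewise for $F'$. If these two quotients were not one and the same line, there would be curves $b\subset F$ and $b'\subset F'$ with $e,b,b'$ independent. They would give a link across $e$ inside $F\cup F'$ and the collar of $e$. So $V_F=V_{F'}$, and this space has dimension two.

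By connectedness, all pieces have the same space $V_F$. It is isotropic, because distinct pieces are disjoint. So all pieces are planar, and $\sg$ spans a subspace of $V_F$ of dimension $g\geq 3$. This is a contradiction.

\smallskip
{\it Case 2: some curve of $\sg$ separates.} Consider the tree dual to the separating curves of $\sg$. Let $A$ be the subsurface corresponding to a leaf, $s$ its boundary and $B$ the other side of $s$. Fix a tethered non-separating curve $b\subset B$.

Let $\nu$ be the set of curves of $\sg$ in the interior of $A$, all of which are non-separating. If $\nu\neq\emptyset$, the piece of $A$ adjacent to $s$ contains a tethered curve $a$ parallel to a curve of $\nu$. Then $x_\nu$ commutes with $\GG(A)$, $\GG(B)$ and $\tau_{a+b}$. So $x_\nu=1$ by Lemma~\ref{gluing}, a contradiction. Hence every leaf is a single piece.

Let $F$ be the piece of $B$ adjacent to $s$. Suppose that it contains a curve which does not separate $S$. We may then take $b$ and its tether in $F$. For any tethered non-separating $a\subset A$, the element $x_s$ commutes with $\GG(A)$, $\GG(B)$ and $\tau_{a+b}$, which is again impossible. So $F$ is planar and all its boundary curves separate. It is therefore a vertex of the tree, of valence at least three.

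Now take for $A=A_1$ an end of a longest path in the tree. Then $F$ is adjacent to a second leaf $A_2$. Choose a pair of pants $P\subset F$ with two of its boundary curves equal to $s_1:=\dd A_1$ and $s_2:=\dd A_2$. The third boundary curve cuts off a subsurface $A_3$ of positive genus which contains the remaining curves of $\sg$, up to isotopy. So $x_{s_1}$ and $x_{s_2}$ satisfy the hypotheses of Lemma~\ref{pants}. Hence $x_{s_1}=1$, a final contradiction.
\end{proof}

\section{Smooth projective coverings}\label{projective}

Let now $\GG^\ld$ be a proper level of $\GG_g$, and let $\rho$ be the projection onto the Galois group $Q:=\GG_g/\GG^\ld$. Under (H), Theorem~\ref{splitting} and Lemma~\ref{criterion} show that the stack $\ccM^\ld$ is smooth. To pass to its coarse space, we determine the stabilizers.

Let $C$ be a stable curve, marked by a map $S\ra C$ which contracts an admissible set $\sg$, possibly empty. Let $\GG_C$ be the group of mapping classes which preserve $\sg$ and induce an automorphism of $C$. It is an extension of $\aut(C)$ by the group of multitwists along $\sg$. The group $\Theta_\sg$ is the preimage of the subgroup generated by the involutions of the elliptic tails.

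The proof of the next lemma follows the idea of the well-suited curve criterion of Lanier and Margalit \cite{LM}.

\begin{lemma}\label{stabilizers}
If {\rm (H)} holds, then $\GG^\ld\cap\GG_C\leq\Theta_\sg$.
\end{lemma}

\begin{proof}
The twist along a non-separating curve normally generates $\GG_g$, so its image in $Q$ is non-trivial. We deduce:

\smallskip
$(\dagger)$ {\it no element of $\GG^\ld$ moves a non-separating curve $c$ to a non-isotopic curve $c'$ which meets it at most once.}
\smallskip

\noindent Indeed, we would have $\rho(\tau_c)=\rho(\tau_{c'})$. This element would be trivial, by Theorem~\ref{splitting} if the curves are disjoint and by Lemma~\ref{link} if they are dual.

Let $f\in\GG^\ld\cap\GG_C$. By $(\dagger)$, it fixes every non-separating curve of $\sg$. If it moved a separating curve of $\sg$ or exchanged its sides, it would move one side off itself, against $(\dagger)$. So a piece $F$ with $f(F)\neq F$ would satisfy $S=F\cup f(F)$, up to collars. Since $g\geq 3$, such a piece contains a non-separating curve of $S$ which is not parallel to $\dd F$, again against $(\dagger)$. Hence $f$ preserves each piece $F$, and acts on it by a periodic map $z$. The map $z$ fixes each boundary curve of $F$, except that it may exchange the two sides of a curve of $\sg$.

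We must show that, if $z\neq 1$, it is the involution of an elliptic tail. Suppose first that $z$ has prime order $\ell$. If $\wh F/z$ has positive genus, it contains a non-separating curve with $\ell$ disjoint lifts. These are non-separating and pairwise non-isotopic, against $(\dagger)$. So $\wh F/z$ is a sphere.

Let $\ell$ be odd. Then $z$ fixes all caps and, as $\chi(F)<0$, it has at least three fixed points on $\wh F$. Let $\alpha$ be a lift of an arc joining two branch points. Form a curve $c\subset F$ from $\alpha\cup z\alpha$ by going around each of the two ends along a circular arc, through the angle smaller than $\pi$. Then $c\cap zc$ is a single arc, so $c$ and $zc$ can be isotoped to meet at most once. The third branch point makes the complement of $\bigcup_iz^i\alpha$ connected. So $c$ and $zc$ are homologically independent, against $(\dagger)$.

Let $\ell=2$. Let $F^+$ be the union of $F$ with the collars whose sides are exchanged, and let $h$ be its genus. Then $z$ extends to a hyperelliptic involution $\bar z$ of $F^+$, and $h\geq 1$. In $F/z$, give weight one to the branch points and to the images of the $j$ boundary curves of $F^+$. Give weight two to the images of the exchanged pairs. The total weight is $2h+2$.

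Consider a curve in $F/z$ with even weight on each side, such that each side has weight at least four or contains one of those $j$ boundary curves. It lifts to two disjoint, non-separating, non-isotopic curves exchanged by $f$. By $(\dagger)$, no such curve exists. But there is one in each of the following cases:
\begin{itemize}
\item $j=0$, where $h=g\geq 3$: enclose weight four;
\item $j\geq 1$ and $h\geq 2$: enclose a boundary curve and one more object of weight one;
\item $j\geq 2$, $h=1$ and no pair is exchanged: separate two boundary curves, leaving weight two on each side.
\end{itemize}

So either $F^+$ is a handle, as claimed, or it is a two-holed torus containing one curve $\gm\in\sg$ with exchanged sides. In the latter case, $f=\tau_\gm^k\bar z$ on $F^+$ for some $k$. Choose $c\subset F^+$ dual to $\gm$ and such that $c$ and $c':=\bar z(c)$ are disjoint and together separate the two boundary curves of $F^+$. Let $T$ be the handle spanned by $c$ and $\gm$. Since $\rho(\tau_c)=\rho(\tau_{f(c)})$, we have $\rho(\tau_{c'})\in\rho(\GG(T))$. So $\rho(\tau_{c'})$ commutes with $\GG(S\ssm T)$ as well as with $\GG_{c'}$. Now $S\ssm T$ contains a curve dual to $c'$ if $S\ssm F^+$ is connected, and a link across $c'$ otherwise. By Lemma~\ref{link}, $\rho(\tau_{c'})=1$, a contradiction.

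For $z$ of arbitrary order, apply the above to the powers of $f$. We find that $F$ is the piece of an elliptic tail, and that $z$ has order two, or has order four with $F$ a handle. An automorphism of order four moves some curve of the handle to a dual one, which $(\dagger)$ excludes.
\end{proof}

\begin{theorem}\label{general}
Let $g\geq 3$ and let $\GG^\ld$ be a proper level of $\GG_g$, with Galois group $Q$. Suppose that the image of $[\cT,\cT]$ has trivial centralizer in $Q$. Then $\ccM^\ld$ is smooth, and its coarse space is a smooth projective variety on which $Q$ acts faithfully with quotient $\ol M_g$.
\end{theorem}

\begin{proof}
Only the smoothness of the coarse space remains to be proved. The other assertions hold because this space is finite over $\ol M_g$ and the general curve of genus $g\geq 3$ has no automorphisms.

Let $\cB$ be a Kuranishi polydisc of a stable curve $C$. In suitable coordinates, the involution of an elliptic tail changes the sign of the parameter $t_\gm$ of its attaching node and fixes the other coordinates (cf. \cite{HM}). So the quotient $\cB'$ of $\cB$ by all these involutions is a polydisc. The boundary in $\cB'$ is a union of coordinate hyperplanes, and the fundamental group of its complement is $\Theta_\sg$, with basis the $\theta_\gm$.

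By Lemma~\ref{stabilizers}, $\GG^\ld\cap\GG_C=\GG^\ld\cap\Theta_\sg$. Near a point over $[C]$, the coarse space is therefore the normalization of $\cB'$ in the covering defined by this subgroup of $\Theta_\sg$. The subgroup is split by Theorem~\ref{splitting}, so this normalization is a polydisc.
\end{proof}

If $Q$ has no non-trivial abelian normal subgroup, we obtain a complete answer. Call a direct factor of $Q$ {\it symplectic} if the projection of $\GG_g$ onto it is the natural map to $\PSp_{2g}(\F_\ell)$, for a prime $\ell$.

\begin{corollary}\label{semisimple}
Let $g\geq 3$ and suppose that $Q$ has no non-trivial abelian normal subgroup. Write $Q=Q'\times\prod_{i=1}^j\PSp_{2g}(\F_{\ell_i})$, where the product is over all symplectic factors. Let $d$ be the order in $Q'$ of the twist along a non-separating curve. Then $\ccM^\ld$ is smooth if and only if $\ell_1\cdots\ell_j$ divides $d$.
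\end{corollary}

\begin{proof}
Let $Z$ be the centralizer of $\rho(\cT')$. The normal subgroup $Z\cap\rho(\cT)$ is metabelian, hence trivial. So $Z$ embeds as a normal subgroup in $Q/\rho(\cT)$. By the congruence subgroup property of $\Sp_{2g}(\Z)$ \cite{BMS}, the latter group is a quotient of some $\Sp_{2g}(\Z/N)$. Modulo its solvable radical, it is thus a product of simple groups $\PSp_{2g}(\F_\ell)$, for distinct primes $\ell$.

The solvable radical of $Z$ is trivial, so $Z$ maps isomorphically onto a subproduct. Hence $Z$ is a product of symplectic factors of $Q$. Conversely, each symplectic factor centralizes $\rho(\cT)$. So $Q=Q'\times Z$, and the quotient $Q'$ satisfies (H).

Let $d_\gm$ be the order of $\tau_\gm$ in $Q'$ and put $m:=\ell_1\cdots\ell_j$. A multitwist is unipotent on homology, so it is trivial in $\PSp_{2g}(\F_\ell)$ only if it is trivial in $\Sp_{2g}(\F_\ell)$. By Theorem~\ref{splitting}, $\Ld_\sg$ consists of the vectors in $\bigoplus_\gm d_\gm\Z$ whose multitwists act trivially modulo $m$. If $m$ divides $d$, this is all of $\bigoplus_\gm d_\gm\Z$, by Lemma~\ref{abelian}. Otherwise, for a cut pair $\sg$, it contains $(d,-d)$ but not $(d,0)$.
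\end{proof}

\begin{corollary}\label{simple}
Let $g\geq 3$ and suppose that $Q$ is simple. If $\GG^\ld$ is the kernel of the natural map $\GG_g\ra\PSp_{2g}(\F_\ell)$, for some prime $\ell$, then $\ccM^\ld$ is singular. In all other cases, $\ccM^\ld$ is smooth and its coarse space is a smooth projective variety.

In particular, for every $g\geq 3$, there are infinitely many finite simple groups $Q$ such that $\ol M_g$ is the quotient of a smooth projective variety by a faithful action of $Q$.
\end{corollary}

\begin{proof}
The group $Q$ is non-abelian, because $\GG_g$ is perfect. In the first case, Corollary~\ref{semisimple} applies with $d=1$. In the other cases $Q=Q'$ satisfies (H), and Theorem~\ref{general} applies.

Masbaum and Reid (Theorem~1.2 of \cite{MR}; see also \cite{Fu}) proved that, for each $g\geq 3$, there are infinitely many $N$ such that $\GG_g$ maps onto $\mathrm{PSL}_N(\F_q)$ for infinitely many primes $q$. For large $N$, these groups are not among the $\PSp_{2g}(\F_\ell)$.
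\end{proof}

Theorem~\ref{classification} covers all $(g,n)$, but only Looijenga levels. Theorem~\ref{general} applies to arbitrary levels, but only for $n=0$ and $g\geq 3$. Its hypothesis is also not necessary for smoothness, as Corollary~\ref{semisimple} and the nilpotent levels of \cite{PdJ} show. With marked points, a level pulled back along a forgetful map can be singular, as happens for $r=1$ in Theorem~\ref{classification}. We have not settled the following natural extension.

\begin{question}
Let $g\geq 3$ and $n\geq 1$, and let $\GG^\ld$ be a level of $\GG_{g,[n]}$ with non-abelian simple Galois group. If $\GG^\ld$ does not contain the kernel of $\GG_{g,[n]}\ra\GG_g$, is $\ccM^\ld$ smooth?
\end{question}

\end{document}
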